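\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}

\title{The Ramsey Multiplicity of Disjoint Triangles and Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is \emph{common} if, among all red/blue colourings of a large complete graph, a random one has asymptotically the fewest monochromatic copies of $H$. Lee and Noel proved that the disjoint union of $k\geq3$ triangles and $\ell$ edges is common for $\ell\leq 5k/3$ and uncommon for $\ell=\lceil1.9665k\rceil$. We determine the Ramsey multiplicity constant of this graph for all $k$ and $\ell$, as the minimum of an explicit function of two variables. We deduce that it is common for $\ell\leq\alpha^*k-1$ and uncommon for $\ell>\alpha^*k$, where $\alpha^*=1.9651\ldots$, which answers a question of Lee and Noel. The main tool is a sharp lower bound on the triangle density of a graph in terms of its edge density and the variance of its degrees. We also disprove the conjecture that two disjoint paws form a common graph.
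\end{abstract}

\section{Introduction}

Goodman~\cite{Goodman} showed that, in any $2$-colouring of the edges of $K_N$, a proportion of at least $1/4-o(1)$ of the triangles are monochromatic. A random colouring attains this bound. Graphs $H$ for which random colourings asymptotically minimize the number of monochromatic copies of $H$ are called \emph{common}. Erd\H{o}s~\cite{Erdos} conjectured that all cliques are common, and Burr and Rosta~\cite{BurrRosta} extended the conjecture to all graphs. Thomason~\cite{Thomason} found colourings which beat the random one for $K_4$, and Sidorenko~\cite{Sidorenko} did so for the \emph{paw} $P$, a triangle with a pendant edge. For an uncommon graph, the true minimum is rarely known. It is open for $K_4$, for instance; see~\cite{EvenZoharFeinstein} for recent bounds.

Sidorenko's argument also applies to the disjoint union $K_3\sqcup K_2$. This led Lee and Noel~\cite{LeeNoel} to study the graphs
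\[H_{k,\ell}:=(k\cdot K_3)\sqcup(\ell\cdot K_2),\]
which consist of $k$ triangles and $\ell$ edges, all disjoint. They proved that $H_{k,\ell}$ is common if $k\geq3$ and $\ell\leq5k/3$, and uncommon if $\ell=\lceil1.9665k\rceil$. They also showed that $H_{2,\ell}$ is common for $\ell\leq2$ and uncommon for $\ell=3$. We know of no later improvement of these bounds. Our first theorem closes the gap up to an additive constant of one.

\begin{thm}\label{th:threshold}
There is a constant $\alpha^*$, with $1.9651\leq\alpha^*<1.9652$, such that the following holds for all integers $k\geq1$ and $\ell\geq0$. The graph $H_{k,\ell}$ is common if $\ell\leq\alpha^*k-1$ and uncommon if $\ell>\alpha^*k$.
\end{thm}

The constant is given explicitly in \eqref{eq:alpha} below. Since $H_{2,3}$ is uncommon, the term $-1$ cannot be replaced by $-0.93$. Let $DE(H)$ be the least $\ell$ for which $H\sqcup(\ell\cdot K_2)$ is uncommon. Lee and Noel asked whether $DE(k\cdot K_3)/k$ converges and, if so, to what. Theorem~\ref{th:threshold} gives the answer.

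\begin{cor}
For all $k\geq1$, we have $DE(k\cdot K_3)\in\{\lfloor\alpha^*k\rfloor,\lfloor\alpha^*k\rfloor+1\}$. In particular, $DE(k\cdot K_3)/k\to\alpha^*$.
\end{cor}

Our main result is an exact formula which covers every pair $(k,\ell)$, including the case $\ell=\lfloor\alpha^*k\rfloor$ and all of the uncommon cases. We state it in the language of graph limits~\cite{Lovasz}. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a graph $H$ with $e(H)$ edges, let
\[t(H,W):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(u_i,u_j)\,du.\]
The \emph{Ramsey multiplicity constant} $c(H)$ is the infimum of $t(H,W)+t(H,1-W)$ over all graphons $W$. Thus, $H$ is common precisely when $c(H)=2^{1-e(H)}$. Define
\[R:=\{(x,y): 0\leq y\leq x\leq 2y-3y^2\}\subseteq[0,1/3]^2\]
and, for $(x,y)\in R$,
\begin{gather*}
A(x,y):=6(1-y)(x+y^2),\qquad \Omega(x,y):=(x-y)^2\,\frac{1-y}{1+y},\\
B(x,y):=2+6x^2+6\Omega(x,y)-A(x,y),\\
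f_{k,\ell}(x,y):=(1+x)^\ell A(x,y)^k+(1-x)^\ell B(x,y)^k.
\end{gather*}

\begin{thm}\label{th:exact}
For all integers $k\geq1$ and $\ell\geq0$,
\[c(H_{k,\ell})=2^{-3k-\ell}\min\left\{2,\ \min_{(x,y)\in R}f_{k,\ell}(x,y)\right\}.\]
In particular, $H_{k,\ell}$ is common if and only if $f_{k,\ell}\geq2$ on $R$.
\end{thm}

The constant in Theorem~\ref{th:threshold} is
\begin{equation}\label{eq:alpha}
\alpha^*:=\inf\left\{\alpha>0:\ (1+x)^\alpha A(x,y)<1\text{ and }(1-x)^\alpha B(x,y)<1\text{ for some }(x,y)\in R\right\}.
\end{equation}

The upper bound in Theorem~\ref{th:exact} comes from a family of three-part graphons which was used in~\cite{LeeNoel} for a few small graphs. Our contribution is the matching lower bound. It is new even for $k=\ell=1$, where Lee and Noel obtained $0.121423<c(K_3\sqcup K_2)<0.121450$ and reported an unverified flag algebra lower bound of about $0.121449536$.

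\begin{cor}\label{cor:K3K2}
We have
\[c(K_3\sqcup K_2)=\frac18\min_{(x,y)\in R}\left[(1-x)\left(1+3x^2+3\Omega(x,y)\right)+6x(1-y)(x+y^2)\right].\]
\end{cor}

Numerically, this value is about $0.12144955$. As noted in~\cite{LeeNoel}, the previously known values of $c(H)$ were attained either by the random colouring or by a Tur\'an colouring~\cite{FoxWigderson}. The graph $K_3\sqcup K_2$ is of neither type.

The lower bounds of Lee and Noel combine two facts: Goodman's theorem, and a supersaturation bound for triangles. The first is tight only for regular graphons, while the graphons with fewest triangles are irregular. We quantify this trade-off exactly. For a graphon $W$, let $d_W(u):=\int_0^1W(u,v)\,dv$, and let $\omega(W)$ be the variance of $2d_W(u)$ for a uniformly random $u\in[0,1]$.

\begin{thm}\label{th:supersat}
Let $(x,y)\in R$. If $W$ is a graphon with $t(K_2,W)=(1+x)/2$ and $\omega(W)\leq\Omega(x,y)$, then $8t(K_3,W)\geq A(x,y)$. This is tight for every $(x,y)\in R$.
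\end{thm}

Theorem~\ref{th:supersat} interpolates between two known bounds. For $x=2y-3y^2$, it follows from Fisher's Theorem~\cite{Fisher}, which we use in the proof. For $y=x$, it is the regular case of Lo's theorem~\cite{Lo} on triangles in graphs with given minimum degree. By Goodman's formula, it can also be read as describing part of the boundary of the set of possible densities of $3$-vertex subgraphs. The planar projections of this set were studied in~\cite{Huang+,Glebov+}.

Finally, since $2\cdot(K_3\sqcup K_2)$ is common, Lee and Noel conjectured that $P\sqcup P$ is common too. This turns out to be false.

\begin{thm}\label{th:paw}
If every component of $H$ is $K_2$, $K_3$ or $P$, and at least one component is $P$, then $H$ is uncommon.
\end{thm}

We prove Theorem~\ref{th:supersat} in Section~\ref{sec:supersat} and deduce Theorem~\ref{th:exact} in Section~\ref{sec:opt}. Section~\ref{sec:threshold} contains the proof of Theorem~\ref{th:threshold} and an extension to other graphs. Theorem~\ref{th:paw} is proved in Section~\ref{sec:paw}, and we finish with some open problems. The numerical bounds on $\alpha^*$ are verified in the appendix.

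\section{Supersaturation with Bounded Degree Variance}\label{sec:supersat}

Throughout the paper, we associate to a graphon $W$ the four parameters
\[x:=2t(K_2,W)-1,\qquad a:=8t(K_3,W),\qquad b:=8t(K_3,1-W),\qquad\omega:=\omega(W).\]
Expanding $t(K_3,1-W)$ gives Goodman's formula~\cite{Goodman},
\begin{equation}\label{eq:Goodman}
a+b=2+6x^2+6\omega.
\end{equation}
We begin with the extremal graphons.

\begin{defn}
For $(x,y)\in R$, split $[0,1]$ into intervals $I_1,I_2,I_3$ of lengths $\frac{1-y}2,\frac{1+y}4,\frac{1+y}4$. Let $W_{x,y}$ be equal to $0$ inside each interval, $1$ between $I_1$ and $I_2\cup I_3$, and $4(x+y^2)/(1+y)^2$ between $I_2$ and $I_3$.
\end{defn}

The last value lies in $[0,1]$, because $4(x+y^2)\leq8y-8y^2=(1+y)^2-(1-3y)^2$.

\begin{obs}\label{obs:Wxy}
The graphon $W_{x,y}$ has edge density $(1+x)/2$, and satisfies $a=A(x,y)$, $\omega=\Omega(x,y)$ and $b=B(x,y)$.
\end{obs}

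\begin{proof}
The edge and triangle densities follow by direct calculation. The function $2d_W-1$ has mean $x$, equals $y$ on $I_1$ and is constant elsewhere, which gives $\omega$. The value of $b$ comes from \eqref{eq:Goodman}.
\end{proof}

This proves the tightness statement of Theorem~\ref{th:supersat}. For the lower bound, we need Fisher's Theorem, which takes the following form in our notation.

\begin{thm}[Fisher~\cite{Fisher}, Goldwurm and Santini~\cite{GoldwurmSantini}; see also Razborov~\cite{RazborovFlag}]\label{th:Fisher}
If $0\leq y\leq1/3$ and $W$ is a graphon with $x=2y-3y^2$, then $a\geq12y(1-y)^2=A(x,y)$.
\end{thm}

It will be convenient to work with finite weighted graphs whose total weight is allowed to vary.

\begin{defn}
A \emph{weighted graph} consists of a finite set $V$, weights $\mu_v\geq0$ for $v\in V$, and a symmetric function $W:V\times V\to[0,1]$. We write $\int\varphi$ or $\int\varphi(v)\,dv$ for $\sum_v\mu_v\varphi(v)$. Let $n:=\int1$ and $U:=1-W$, and define
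\begin{gather*}
d(v):=\int W(v,w)\,dw,\qquad\beta(v):=n-d(v),\qquad d(u,v):=\int W(u,w)W(v,w)\,dw,\\
\tau(v):=\frac12\int W(u,v)d(u,v)\,du,\qquad E:=\frac12\int d,\qquad T:=\frac13\int\tau,\\
Q:=1-n+E-T,\qquad\kappa(v):=\frac{\partial Q}{\partial\mu_v}=d(v)-1-\tau(v).
\end{gather*}
\end{defn}

So $E$ and $T$ are the total weights of edges and triangles, and $\beta$ is the degree in the complement. The quantity $Q$ is a truncation of the clique polynomial, on which Fisher's proof is based. Dividing the weights by $n$ turns a weighted graph into a step graphon, with $E=n^2(1+x)/4$ and $T=n^3a/48$. Hence, if $n=2/(1-y)$, then
\begin{equation}\label{eq:dictionary}
2n-3-E=\frac{n^2}{4}(2y-3y^2-x)\qquad\text{and}\qquad Q=\frac{n^3}{48}\left(6(1-y)(x+y^2)-a\right).
\end{equation}
We write $z_+$ for $\max\{z,0\}$. The next proposition is the heart of the paper.

\begin{prop}\label{prop:key}
Suppose that a weighted graph and a number $\theta\in[0,1]$ satisfy
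\begin{equation}\label{eq:constraints}
2\leq n\leq3,\qquad E\leq2n-3,\qquad\int(\beta-\theta)_+^2\leq(1-\theta)^2.
\end{equation}
Then $Q\leq0$.
\end{prop}

Before proving it, we explain how it implies Theorem~\ref{th:supersat}.

\begin{proof}[Proof of Theorem~\ref{th:supersat}]
Averaging $W$ over the cells of a dyadic grid preserves the edge density and does not increase $\omega$, and these averages converge to $W$ in $L^1$. So we may assume that $W$ is a step graphon. View it as a weighted graph of total weight $n:=2/(1-y)\in[2,3]$. By \eqref{eq:dictionary}, we have $E\leq2n-3$.

Let $\eta:=(x-y)/(1-y)\in[0,1/3]$. The average of $\beta$ is $n(1-x)/2=1-\eta$. Since $n-1=(1+y)/(1-y)$, its variance is $\omega/(1-y)^2\leq\eta^2/(n-1)$. Setting $\theta:=1-n\eta/(n-1)\in[0,1]$, we get
\[\int(\beta-\theta)^2\leq n\left(\frac{\eta^2}{n-1}+\frac{\eta^2}{(n-1)^2}\right)=(1-\theta)^2.\]
Proposition~\ref{prop:key} gives $Q\leq0$, and so $a\geq A(x,y)$ by \eqref{eq:dictionary}.
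\end{proof}

The proof of Proposition~\ref{prop:key} has two parts. The first is a counting lemma, which adapts Lo's idea~\cite{Lo} of truncating codegrees to graphs with no minimum degree condition.

\begin{lem}\label{lem:counting}
If a weighted graph and $\theta\in[0,1]$ satisfy \eqref{eq:constraints}, then $\int\beta\leq n$ and
\[nQ\leq\int\kappa(\beta-1)+\frac12\iint W(u,v)\,(d(u,v)-1)_+\,(\beta(u)+\beta(v)-n)_+\,du\,dv.\]
\end{lem}

\begin{proof}
If $\varphi:V\to[0,1]$ has $r:=\int\varphi\geq1$, then the Cauchy--Schwarz Inequality gives
\begin{equation}\label{eq:spread}
\int\varphi\beta\leq\theta r+\int\varphi\cdot(\beta-\theta)_+\leq\theta r+\sqrt r(1-\theta)\leq r.
\end{equation}
Taking $\varphi=1$ yields $\int\beta\leq n$. Now define
\begin{gather*}
s(u,v):=\beta(u)+\beta(v)-n,\qquad Z(u,v,w):=\beta(u)+\beta(v)+\beta(w)-n,\\
\bar d(u,v):=\int U(u,w)U(v,w)\,dw=d(u,v)+s(u,v).
\end{gather*}
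Using $\int\beta=n^2-2E$, we compute
\begin{align*}
S_1&:=\frac16\iiint W(u,v)W(u,w)W(v,w)Z(u,v,w)=\int\tau\beta-nT,\\
S_2&:=\frac12\iint W(u,v)\bar d(u,v)=3T+\int d\beta-nE,\\
\int\kappa(\beta-1)&=\int d\beta-\int\tau\beta-n^2+n+3T.
\end{align*}
Therefore,
\begin{equation}\label{eq:identity}
nQ=\int\kappa(\beta-1)+S_1-S_2.
\end{equation}

For $p_1,p_2,p_3\in[0,1]$, expanding $(1-p_1)(1-p_2)(1-p_3)+p_1p_2p_3\geq0$ shows that $p_1+p_2+p_3-1\leq p_1p_2+p_1p_3+p_2p_3$. Apply this to $U(u,\cdot)$, $U(v,\cdot)$, $U(w,\cdot)$ and integrate to get $Z\leq\bar d(u,v)+\bar d(u,w)+\bar d(v,w)$. As $\bar d\geq0$, this remains true when each term on the right is replaced by its minimum with $Z_+$. By symmetry, $S_1\leq\frac12\iint W(u,v)J(u,v)$, where
\[J(u,v):=\int W(u,w)W(v,w)\min\{\bar d(u,v),Z(u,v,w)_+\}\,dw.\]

Fix $u$ and $v$, and write $s=s(u,v)$. Let $\varphi(w)$ be $W(u,w)W(v,w)$ if $Z(u,v,w)>0$, and $0$ otherwise. Let $r:=\int\varphi\leq d(u,v)$. If $r\leq1$, then $J(u,v)\leq\bar d(u,v)$. If $r>1$, then \eqref{eq:spread} gives
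\[J(u,v)\leq\int\varphi\cdot(\beta+s)\leq r+rs=(r+s)+(r-1)s\leq\bar d(u,v)+(d(u,v)-1)_+s_+.\]
The final bound thus holds in both cases. Substituting it into \eqref{eq:identity} completes the proof.
\end{proof}

The second part is variational. As in the work of Razborov~\cite{RazborovFlag,RazborovTriangles}, Nikiforov~\cite{Nikiforov} and Reiher~\cite{Reiher}, we apply first order optimality conditions to an extremal counterexample.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that there is a counterexample, with vertex set $V$. The set of triples $(\mu,W,\theta)$ on $V$ which satisfy \eqref{eq:constraints} is compact. Choose one which maximizes $Q$, so that $Q>0$. After deleting vertices of weight zero, we may assume that all weights are positive.

If $E=2n-3$, then \eqref{eq:dictionary} and Theorem~\ref{th:Fisher} give $Q\leq0$. So $E<2n-3$, and hence
\begin{equation}\label{eq:meanbeta}
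0\leq\int(1-\beta)=n-n^2+2E<(n-2)(3-n),
\end{equation}
where the first inequality is from Lemma~\ref{lem:counting}. Thus, $2<n<3$, and the first two constraints in \eqref{eq:constraints} survive any small perturbation. Also, $\int\beta=n^2-2E>n^2-4n+6\geq2$. This rules out $\theta=0$, which would give $\int\beta\leq\sqrt n<2$.

Suppose that $\theta=1$. Then $\beta\leq1$ everywhere, and this remains true if a weight is decreased. By maximality, $\kappa\geq0$. Moreover, $\beta(u)+\beta(v)<n$ for all $u$ and $v$. Lemma~\ref{lem:counting} now gives $Q\leq0$, a contradiction.

So $0<\theta<1$. Define
\[\delta:=1-\theta,\qquad\psi:=(\beta-\theta)_+/\delta,\qquad g(v):=\int U(u,v)\psi(u)\,du.\]
The function $C:=\int(\beta-\theta)_+^2-(1-\theta)^2$ is continuously differentiable in $(\mu,W,\theta)$. If $C=0$, then its derivative along a uniform scaling of the weights is at least $\delta^2$, so its gradient in $\mu$ is non-zero. The only other constraints which can be tight are $0\leq W(u,v)\leq1$. The Karush--Kuhn--Tucker conditions therefore apply, and give $\nu\geq0$ with the following properties. We have $\nu C=0$; the derivatives of $Q-\nu C$ with respect to $\theta$ and each $\mu_v$ vanish; and its derivative with respect to $W(u,v)$ is non-negative whenever $W(u,v)>0$.

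Let $\gamma:=2\nu\delta$. The derivative with respect to $\mu_v$ yields
\begin{equation}\label{eq:vertex}
\kappa=\gamma\left(\tfrac\delta2\psi^2+g\right)\geq0.
\end{equation}
The derivative with respect to $W(u,v)$ is $\mu_u\mu_v\left(1-d(u,v)+\gamma(\psi(u)+\psi(v))\right)$, or half of this if $u=v$. Thus,
\begin{equation}\label{eq:edge}
d(u,v)-1\leq\gamma(\psi(u)+\psi(v))\qquad\text{whenever }W(u,v)>0.
\end{equation}
If $\nu=0$, then \eqref{eq:vertex}, \eqref{eq:edge} and Lemma~\ref{lem:counting} give $Q\leq0$. So $\nu>0$. Now $C=0$ says that $\int\psi^2=1$, and $\partial C/\partial\theta=0$ says that $\int\psi=1$. Consequently,
\[0\leq g\leq1,\qquad\int W(u,v)\psi(u)\,du=1-g(v),\qquad\int g=\int\psi\beta=\int\psi(\theta+\delta\psi)=1.\]

Next, we bound $\psi$. By definition, $\beta-1\leq\delta(\psi-1)$. Integrating this and using \eqref{eq:meanbeta}, we get $\delta(n-1)<(n-2)(3-n)$, and so $\delta<(3-n)/2$. Since $\kappa\geq0$, we have $d\geq1$, that is, $\beta\leq n-1$. Hence $\delta\psi\leq n-2+\delta$, and
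\begin{equation}\label{eq:psibound}
\delta\psi+\tfrac\delta2\leq n-2+\tfrac34(3-n)\leq1.
\end{equation}

We can now estimate the two terms in Lemma~\ref{lem:counting}. By \eqref{eq:vertex}, the first is at most $\gamma\delta\int(\frac\delta2\psi^2+g)(\psi-1)$. Since $\beta\leq n-1$, the quantity $(\beta(u)+\beta(v)-n)_+$ is at most $\delta(\psi(u)-1)_+$, and also at most $\delta(\psi(v)-1)_+$. So, by \eqref{eq:edge}, the second term is at most
\[\frac{\gamma\delta}2\iint W(u,v)\left[\psi(u)(\psi(v)-1)_++\psi(v)(\psi(u)-1)_+\right]=\gamma\delta\int(1-g)(\psi-1)_+.\]
As $\int(g-\psi^2)=0$, we obtain $nQ\leq\gamma\delta\int I(\psi,g)$, where
\[I(\psi,g):=\frac\delta2\psi^2(\psi-1)+g(\psi-1)+(1-g)(\psi-1)_++\frac{2+\delta}4(g-\psi^2).\]

We claim that $I(\psi,g)\leq0$ at every vertex. The function $I$ is affine in $g$, and
\[I(\psi,1)=\tfrac12(\psi-1)^2\left(\delta\psi+\tfrac\delta2-1\right)\leq0\]
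by \eqref{eq:psibound}. If $\psi\geq1$, then $I$ is increasing in $g$, and the claim follows. If $\psi<1$, then no term of $I(\psi,0)$ is positive, and the claim follows again. Therefore, $Q\leq0$, a final contradiction.
\end{proof}

We will apply Theorem~\ref{th:supersat} in the following form.

\begin{cor}\label{cor:dominate}
Let $W$ be a graphon with $0\leq x\leq1/3$ and $a<6x(1-x^2)$. Then there exists $y$ such that $(x,y)\in R$, $a=A(x,y)$ and $b\geq B(x,y)$.
\end{cor}

\begin{proof}
Let $y_0\in[0,1/3]$ satisfy $2y_0-3y_0^2=x$. Then $(x,y)\in R$ precisely when $y_0\leq y\leq x$. On this interval, $A(x,y)$ is strictly increasing in $y$, since $\partial A/\partial y=6(2y-3y^2-x)$. By Theorem~\ref{th:Fisher} and the hypothesis, $A(x,y_0)\leq a<A(x,x)$. So $a=A(x,y)$ for some $y\in[y_0,x)$. For every $y'\in(y,x]$, we have $a<A(x,y')$, and so $\omega>\Omega(x,y')$ by Theorem~\ref{th:supersat}. Letting $y'\to y$ gives $\omega\geq\Omega(x,y)$. The result follows from \eqref{eq:Goodman}.
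\end{proof}

\section{Solving the Optimization Problem}\label{sec:opt}

For an integer $k\geq1$, a real number $\ell\geq0$ and a graphon $W$, let
\[F_{k,\ell}(W):=(1+x)^\ell a^k+(1-x)^\ell b^k.\]
Homomorphism densities are multiplicative over components. So, for integer $\ell$,
\[F_{k,\ell}(W)=2^{3k+\ell}\left(t(H_{k,\ell},W)+t(H_{k,\ell},1-W)\right).\]
Note that $F_{k,\ell}(W)=F_{k,\ell}(1-W)$, that $F_{k,\ell}(1/2)=2$, and that $F_{k,\ell}(W_{x,y})=f_{k,\ell}(x,y)$. The goal of this section is to prove the following.

\begin{thm}\label{th:real}
Let $k\geq1$ be an integer and let $\ell\geq1$ be real. If $F_{k,\ell}(W)<2$, then $F_{k,\ell}(W)\geq\min_Rf_{k,\ell}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:exact} and Corollary~\ref{cor:K3K2}]
For $\ell\geq1$, Theorem~\ref{th:exact} follows from Theorem~\ref{th:real} and the remarks above. For $\ell=0$, we have $F_{k,0}(W)=a^k+b^k\geq2$ for all $W$, by \eqref{eq:Goodman} and convexity. For the corollary, write $f_{1,1}=(1-x)(A+B)+2xA$ and note that $f_{1,1}(0,0)=2$.
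\end{proof}

We need two short lemmas.

\begin{lem}\label{lem:basic}
Let $k,\ell\geq1$. Suppose that $0\leq x\leq1$ and $a,b\geq0$ satisfy $a+b\geq2$ and $(1+x)^\ell a^k+(1-x)^\ell b^k<2$. Then $x>0$ and $a<b$. If $x$, $a$ and $b$ are the parameters of a graphon, then also $x<0.24$.
\end{lem}

\begin{proof}
If $x=0$ or $a\geq b$, then Chebyshev's Sum Inequality and convexity give
\[(1+x)^\ell a^k+(1-x)^\ell b^k\geq\tfrac12\left((1+x)^\ell+(1-x)^\ell\right)(a^k+b^k)\geq2.\]
For a graphon, $a<b$ and \eqref{eq:Goodman} imply that
\[1+3x^2+3\omega<b\leq8t(K_{1,2},1-W)=2(1-x)^2+2\omega.\]
So $x^2+4x<1$, and hence $x<0.24$.
\end{proof}

For $m>0$ and $0\leq x<1$, define
\begin{equation}\label{eq:G}
G_m(x):=\frac{(1+x)^{-m}+(1-x)^{-m}}2=\sum_{j\geq0}g_jx^{2j},\qquad\text{where }g_j:=\binom{m+2j-1}{2j}>0.
\end{equation}
The function in the next lemma also arises in the reduction of Lee and Noel~\cite{LeeNoel}.

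\begin{lem}\label{lem:unimodal}
For $k\geq2$ and $m>0$, the function $(1+3x^2)^k/G_m(x)^{k-1}$ has no local minimum in $(0,1)$.
\end{lem}

\begin{proof}
Let $z:=x^2$, regard $G_m$ as a function of $z$, and let $\lambda:=3k/(k-1)\leq6$. The derivative of our function with respect to $z$ has the same sign as
\[\lambda G_m-(1+3z)\frac{dG_m}{dz}=\sum_{j\geq0}g_j(\lambda-c_j)z^j,\qquad\text{where }c_j:=3j+\frac{(m+2j)(m+2j+1)}{4j+2}.\]
We have $c_j>6$ for $j\geq2$. Also, $c_1>\min\{c_0,6\}$, because $c_1-c_0=(4-m)(m+3)/3$ and $c_1\geq10$ for $m\geq4$. Hence there is an index $j_0$ such that the coefficient of $z^j$ is positive for $j<j_0$ and negative for $j>j_0$. After division by $z^{j_0}$, the series is strictly decreasing on $(0,1)$. So it vanishes at most once, and can only change sign from positive to negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
By symmetry, we may assume that $x\geq0$. Then $x<0.24$ by Lemma~\ref{lem:basic}, and clearly $a<2$. If $a<6x(1-x^2)$, then we are done by Corollary~\ref{cor:dominate}. Otherwise, $(x,a)$ belongs to the compact set
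\[S:=\{(x,a):0\leq x\leq1/3,\ 6x(1-x^2)\leq a\leq2+6x^2\}.\]
By \eqref{eq:Goodman}, $F_{k,\ell}(W)$ is at least
\[h(x,a):=(1+x)^\ell a^k+(1-x)^\ell(2+6x^2-a)^k.\]
Let $(x_0,a_0)$ minimize $h$ on $S$, so that $h(x_0,a_0)<2$. It suffices to show that $a_0=6x_0(1-x_0^2)$, since then $h(x_0,a_0)=f_{k,\ell}(x_0,x_0)$.

Suppose not. Lemma~\ref{lem:basic} gives $x_0>0$ and $a_0<1+3x_0^2$. The latter rules out $x_0=1/3$, where $a_0\geq16/9$. So $(x_0,a_0)$ is an interior point of $S$. For $k=1$, this is impossible because $\partial h/\partial a>0$ when $x>0$.

Let $k\geq2$ and $m:=\ell/(k-1)$. For $0<x<1$, the function $h(x,\cdot)$ is strictly convex on $[0,2+6x^2]$. Its unique critical point is $a(x):=(1+3x^2)(1+x)^{-m}/G_m(x)$, where it takes the value $2(1+3x^2)^k/G_m(x)^{k-1}$. Thus, $a_0=a(x_0)$. By continuity, $(x,a(x))\in S$ for all $x$ near $x_0$. So $x_0$ is a local minimum of the function in Lemma~\ref{lem:unimodal}, a contradiction.
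\end{proof}

\section{The Threshold for Commonality}\label{sec:threshold}

In this section, we prove Theorem~\ref{th:threshold}. Call $\alpha>0$ \emph{bad} if it belongs to the set in \eqref{eq:alpha}. We first give two other descriptions of this set.

\begin{lem}\label{lem:bad}
For $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is bad.
\item[(b)] Some graphon satisfies $0\leq x<1$, $a<(1+x)^{-\alpha}$ and $a+b<2G_\alpha(x)$.
\item[(c)] For every sufficiently large integer $k$, some graphon $W$ satisfies $F_{k,\alpha k}(W)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Observation~\ref{obs:Wxy} shows that (a) implies (b). If (c) holds, then $f_{k,\alpha k}(x,y)<1$ for some $k$ and some $(x,y)\in R$ by Theorem~\ref{th:real}, and this gives (a).

Suppose that $W$ satisfies (b), and choose $\varepsilon>0$ smaller than the gap in both of the last two inequalities. For $0\leq s\leq1$, let $W_s:=(1-s)W+s(1+x)/2$. This graphon has the same value of $x$ as $W$, and $\omega(W_s)\leq\omega(W)$. So $a(W_s)+b(W_s)\leq a+b$. Since $a(W_1)=(1+x)^3\geq(1+x)^{-\alpha}$, there is an $s$ with $a(W_s)=(1+x)^{-\alpha}-\varepsilon$. Then $b(W_s)<(1-x)^{-\alpha}$. Therefore, $F_{k,\alpha k}(W_s)\to0$ as $k\to\infty$, which proves (c).
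\end{proof}

The next lemma says that, in an optimal colouring, the denser colour contains noticeably fewer copies of $H_{k,\ell}$ than the sparser one.

\begin{lem}\label{lem:balance}
Let $k\geq1$ be an integer and let $1\leq\ell\leq2k$ be real. Suppose that $W$ minimizes $F_{k,\ell}$, with $F_{k,\ell}(W)<2$ and $x\geq0$. Then $X:=(1+x)^\ell a^k$ and $Y:=(1-x)^\ell b^k$ satisfy $(1+2x)X\leq Y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}, we have $0<x<0.24$, and we can write $a=M(1-s)$ and $b=M(1+s)$, where $M:=1+3x^2+3\omega$ and $s>0$. Since $X+Y<2$, we have $XY<1$. As $\ell\leq2k$, this gives $(1-x^2)^2M^2(1-s^2)<1$. On the other hand,
\[(1-x^2)^3M^2\geq(1-3x^2)(1+6x^2)\geq1.\]
Hence $s>x$. Let $b':=8t(K_{1,2},1-W)=2(1-x)^2+2\omega$. Then $b'\leq2(1-x)^2M$, and so $b'/b\leq2(1-x)^2/(1+x)$.

Now replace $W$ by $(1-\varepsilon)W$. This multiplies $X$ by $(1-\varepsilon)^{3k+\ell}$, increases $1-x$ by $\varepsilon(1+x)$, and increases $b$ by $3\varepsilon(b'-b)+O(\varepsilon^2)$. Since $W$ is a minimizer,
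\[\frac XY\leq\frac{\ell}{3k+\ell}\cdot\frac{1+x}{1-x}+\frac{3k}{3k+\ell}\left(\frac{2(1-x)^2}{1+x}-1\right).\]
The right side is a weighted average of a number greater than one and a number less than one, and the weight of the former is at most $2/5$. Therefore,
\[\frac XY\leq1-\frac x5\left(\frac{18-6x}{1+x}-\frac4{1-x}\right).\]
For $0<x<0.24$, we have $18-6x>16.56>4\cdot\frac{1+x}{1-x}+10$. So the expression in parentheses exceeds $10/(1+x)$, and thus $X/Y\leq1-\frac{2x}{1+2x}=\frac1{1+2x}$.
\end{proof}

\begin{lem}\label{lem:interval}
The set of bad numbers is $(\alpha^*,\infty)$, and $\alpha^*<2$.
\end{lem}

\begin{proof}
The set is open by definition. If $\alpha\geq2$, then $G_\alpha(x)>1+3x^2$ for $0<x<1$ by \eqref{eq:G}. So $W_{x,x}$ satisfies Lemma~\ref{lem:bad}(b) for small $x>0$, and $\alpha$ is bad. It remains to show that, if $\alpha_0$ is bad and $\alpha_0<\alpha_1\leq2$, then $\alpha_1$ is bad.

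Let $k$ be large, and minimize $f_{k,\ell}(x,y)$ over all $\ell\in[\alpha_0k,\alpha_1k]$ and $(x,y)\in R$. The minimum is less than one. At a point where it is attained, $W_{x,y}$ minimizes $F_{k,\ell}$ by Theorem~\ref{th:real}. By Lemmas~\ref{lem:basic} and~\ref{lem:balance},
\[\frac{\partial f_{k,\ell}}{\partial\ell}=X\log(1+x)+Y\log(1-x)\leq Y\log(1-x^2)<0\]
at this point. So $\ell=\alpha_1k$, and $\alpha_1$ is bad by Lemma~\ref{lem:bad}(c).
\end{proof}

The last ingredient is an elementary inequality.

\begin{lem}\label{lem:cosh}
Let $k\geq2$ and $\ell>0$, and set $m:=\ell/(k-1)$ and $\alpha:=(\ell+1)/k$. If $\alpha\leq2$, then $G_m(x)^{k-1}\leq G_\alpha(x)^k$ for $0\leq x<1$.
\end{lem}

\begin{proof}
Write $x=\tanh\xi$ and let $L(z):=\log\cosh(z\xi)$. Then $\log G_z(x)=zL(1)+L(z)$, so we must show that
\[(k-1)L(m)\leq L(1)+kL(\alpha).\]
Note that $\alpha$ lies between $1$ and $m$. If $m\leq1$, then $L(m)\leq L(\alpha)$ and we are done. Suppose that $m>1$. Since $\tanh(z)/z$ is decreasing for $z>0$, the function $L(z)/z^2$ is non-increasing. Thus, $L(1)+kL(\alpha)\geq(1+k\alpha^2)L(m)/m^2$. Finally,
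\[1+k\alpha^2-(k-1)m^2=2-\frac k{k-1}(\alpha-1)^2\geq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
The bounds on $\alpha^*$ are proved in Proposition~\ref{prop:numerics}. If $\ell>\alpha^*k$, then $\ell/k$ is bad by Lemma~\ref{lem:interval}. So $f_{k,\ell}(x,y)<2$ for some $(x,y)\in R$, and $H_{k,\ell}$ is uncommon.

Now let $\alpha:=(\ell+1)/k\leq\alpha^*$, and suppose that $H_{k,\ell}$ is uncommon. Then $\ell\geq1$, and so $k\geq2$ because $\alpha^*<2$. By Theorem~\ref{th:real}, $F_{k,\ell}$ has a minimizer $W$ with $x\geq0$. In the notation of Lemma~\ref{lem:balance}, we have $(2+2x)X\leq X+Y<2$. That is, $(1+x)^{\ell+1}a^k<1$, or
\[a<(1+x)^{-\alpha}.\]
With $m:=\ell/(k-1)$, H\"older's Inequality and Lemma~\ref{lem:cosh} give
\[a+b\leq F_{k,\ell}(W)^{1/k}\left(2G_m(x)\right)^{(k-1)/k}<2G_m(x)^{(k-1)/k}\leq2G_\alpha(x).\]
So $\alpha$ is bad by Lemma~\ref{lem:bad}. This contradicts Lemma~\ref{lem:interval}.
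\end{proof}

The lower bounds extend beyond the graphs $H_{k,\ell}$. Following~\cite{LeeNoel}, a graph $H$ is \emph{$(K_3,k,\ell)$-correlated} if $e(H)=3k+\ell$ and $t(H,W)\geq t(K_3,W)^kt(K_2,W)^\ell$ for all graphons $W$. One example is $(k\cdot K_3)\sqcup F$, where $F$ has $\ell$ edges and satisfies Sidorenko's inequality $t(F,W)\geq t(K_2,W)^\ell$. Further examples are built in~\cite{LeeNoel} from the triangle-trees of~\cite{Grzesik+}. The following is immediate from the definition and Theorem~\ref{th:threshold}.

\begin{cor}
Let $k\geq1$ and $\ell\geq0$ be integers and let $H$ be $(K_3,k,\ell)$-correlated. Then $c(H)\geq c(H_{k,\ell})$. In particular, $H$ is common if $\ell\leq\alpha^*k-1$.
\end{cor}

\section{Uncommon Unions of Paws}\label{sec:paw}

Unlike a disjoint edge, a pendant edge is sensitive to how the triangles are distributed over the vertices. We exploit this using the standard expansion of homomorphism densities around the constant graphon $1/2$; see, e.g.,~\cite{JaggerStovicekThomason,CsokaHubaiLovasz}.

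\begin{proof}[Proof of Theorem~\ref{th:paw}]
Let $\varphi_1$ and $\varphi_2$ take the values $(1,-1,0,0)$ and $(0,0,1,-1)$, respectively, on the four quarters of $[0,1]$, and let $\chi:=\varphi_1^2-\varphi_2^2$. For $0\leq\varepsilon\leq1/4$, define
\[D_\varepsilon(u,v):=\tfrac12\left(\varphi_1(u)\varphi_1(v)-\varphi_2(u)\varphi_2(v)\right)-\varepsilon\left(\chi(u)+\chi(v)\right).\]
Then $W:=(1+D_\varepsilon)/2$ is a graphon. Exchanging the two halves of $[0,1]$ turns $D_\varepsilon$ into $-D_\varepsilon$. So $t(F,W)=t(F,1-W)$ for every graph $F$, and $t(F,D_\varepsilon)=0$ whenever $e(F)$ is odd. Moreover,
\[\int D_\varepsilon(u,v)\,dv=-\varepsilon\chi(u)\qquad\text{and}\qquad\iint D_0(u,v)D_0(v,w)D_0(w,u)\,dv\,dw=\frac{\chi(u)}{32}.\]
Since $\chi^2=1$, we get $t(K_{1,2},D_\varepsilon)=\varepsilon^2$ and $t(P,D_\varepsilon)=-\varepsilon/32+O(\varepsilon^2)$. Expanding over subsets of edges yields
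\[2t(K_2,W)=1,\qquad8t(K_3,W)=1+3\varepsilon^2,\qquad16t(P,W)=1+5\varepsilon^2+t(P,D_\varepsilon).\]
So, if exactly $j\geq1$ components of $H$ are paws, then
\[2^{e(H)}t(H,W)=2^{e(H)}t(H,1-W)=1-j\varepsilon/32+O(\varepsilon^2).\]
This is less than one for small $\varepsilon>0$.
\end{proof}

\section{Conclusion}

Theorems~\ref{th:exact} and~\ref{th:paw} characterize the common graphs whose components are edges, triangles and paws. For $\ell=\lfloor\alpha^*k\rfloor$, the characterization requires one to check the inequality $f_{k,\ell}\geq2$ on $R$. Both outcomes occur, since $H_{2,3}$ is uncommon and $H_{3,5}$ is common~\cite{LeeNoel}.

Our method does not determine $c(P)$, because $t(P,W)$ is not a function of the parameters $x$, $a$ and $\omega$. The bound $c(P)<0.121415$ of Lee and Noel comes from a three-part graphon of the same shape as $W_{x,y}$, but with $y>x$.

\begin{ques}
Is $c(P)$ attained by a graphon of this shape?
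\end{ques}

Theorem~\ref{th:supersat} covers edge densities between $1/2$ and $2/3$, which is all that our applications need. It would be natural to go further, as Razborov~\cite{RazborovTriangles} did for Fisher's Theorem.

\begin{ques}
For edge densities greater than $2/3$, what is the minimum triangle density of a graphon $W$ subject to an upper bound on $\omega(W)$?
\end{ques}

The case $\omega(W)=0$ is closely related to a conjecture of Lo~\cite{Lo}.

\appendix

\section{Estimating the Threshold Constant}

The following proof uses only a few evaluations of elementary functions at specified points.

\begin{prop}\label{prop:numerics}
$1.9651\leq\alpha^*<1.9652$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:interval}, it suffices to show that $1.9652$ is bad and $1.9651$ is not. For $\alpha=1.9652$ and $(x,y)=(0.13281,0.13245)\in R$, we have
\[A<0.78264<(1+x)^{-\alpha}\qquad\text{and}\qquad A+B<2.1058316<2.1058319<2G_\alpha(x).\]
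So $\alpha$ is bad by Lemma~\ref{lem:bad}(b).

Now let $\alpha=1.9651$, and suppose that $(x,y)\in R$ satisfies $A<(1+x)^{-\alpha}$ and $B<(1-x)^{-\alpha}$. Then $x>0$, since $B(0,0)=2$. We have
\[A=6(x-xy+y^2-y^3)\geq6(x-x^2/4-x^3).\]
The right side is increasing on $[0,1/3]$ and exceeds $0.79$ at $x=0.14$, while $1.14^{-\alpha}<0.78$. Hence $x<0.14$.

Let $\Delta:=x-y$ and $\phi(x):=(G_\alpha(x)-1)/x^2-3$. The inequality $A+B<2G_\alpha(x)$ says that $3\Delta^2\frac{1-y}{1+y}<x^2\phi(x)$. Since $y\leq x<0.14$, this implies that
\begin{equation}\label{eq:Delta}
100\Delta^2<\phi(x).
\end{equation}
By \eqref{eq:G}, $\phi$ is increasing and convex. Also, $\phi(0.1328)<-0.0002$ and $\phi(0.14)<0.01$. Therefore, $s:=x-0.1328$ is positive, and $\phi(x)\leq1.5s-0.0002$.

On $R$, we have $\partial A/\partial y=6(2y-3y^2-x)\leq6(y-3y^2)\leq1/2$. So $A(x,y)\geq A(x,x)-\Delta/2$, which gives
\[\Delta/2>6x(1-x^2)-(1+x)^{-\alpha}.\]
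The right side is positive at $x=0.1328$, and its derivative exceeds $5$ on $[0.1328,0.14]$. Thus, $\Delta>10s$. Now \eqref{eq:Delta} yields $10^4s^2-1.5s+0.0002<0$. This is impossible, because the quadratic has negative discriminant.
\end{proof}

\end{document}
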